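\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ms}[1]{\mathscr{#1}}
\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Cauchy-Born rule and exchange energy]{Cauchy-Born rule and exchange energy for the Heisenberg ferromagnet at positive temperature}
\author{Claude}
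\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical Heisenberg ferromagnet on $\ZZ^d$, $d\ge3$, is analyzed at a fixed temperature anywhere in the ordered phase. The free energy of every smooth magnetization texture is shown to be its Dirichlet energy times a renormalized exchange constant, on all length scales outside a set of logarithmic density zero. The constant has explicit positive bounds and is allowed to depend on the scale. The Landau-Lifshitz functional of micromagnetics, with its exchange and stray field terms, is derived without any stability assumption.
\end{abstract}

\maketitle

\section{Introduction}

Micromagnetics describes a ferromagnet by a magnetization of fixed length that minimizes a sum of exchange, anisotropy, Zeeman and stray field energies \cite{Brown}. Deriving it from an atomistic model is part of the program of E and Lu on the microscopic foundations of continuum theories of solids. In \cite{ELu} they treat the collinear spin-polarized Thomas-Fermi-Dirac-von Weizs\"acker model. Under a stability assumption they justify a Cauchy-Born rule and obtain the anisotropy and Zeeman terms. The exchange term is invisible in their scaling, and they suggest looking for it on the scale of a domain wall. Non-collinear textures and the stray field are also left open.

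We take up these questions for the classical Heisenberg ferromagnet, the spin model from which temperature dependent exchange constants are computed in practice \cite{Atxitia}. The temperature is fixed, and the only hypothesis is that the spontaneous magnetization $m$ is positive. We prove that the local magnetization has length $m$, and that a smooth texture $n$ stretched over $\veps^{-1}$ lattice spacings costs the free energy $\veps^{2-d}\frac{\rho}{2}\int\abs{\nabla n}^2$ to leading order. The texture may cover the whole sphere. Three things are not proved. We do not show that $\rho$ has a limit as $\veps\to0$, and we exclude a set of scales of logarithmic density zero. For textures with Bloch points we prove only that the cost is at least the Dirichlet energy. Finally, we start from classical spins and not from electrons.

The relation between spin models and the Dirichlet energy is classical at zero temperature. For its use at low temperature see \cite{GM}. At fixed small temperature, Ba\l aban's renormalization group describes the Goldstone fluctuations around a constant state \cite{Balaban}. Variational limits at fixed temperature are known for convex gradient models \cite{DGI}, where the energy is of volume order. Here the cost $\veps^{2-d}$ is smaller than the surface energy of a box, so the system cannot be cut into pieces. To our knowledge, the nonlinear exchange energy has not been derived before for a short-range Heisenberg model at a fixed positive temperature, however small.

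Our substitute for a stability assumption is the Lee-Yang theorem. It makes the response to a slowly varying field a holomorphic map that preserves discs. Near a constant texture, the Schwarz lemma then forces the nonlinear free energy to be the Dirichlet energy. The estimate used was suggested by Knese's work on the polydisc \cite{Knese}. Large textures are folded onto small ones and recovered by a maximum principle. We also borrow from the recent work on quantum ferromagnets \cite{Ord,Sph}. The analogue of Theorem~\ref{thm:CB} for quantum spins, with $d=3$ and low temperature, is stated in \cite{Sph}. From there we take the idea of adding random real fields and continuing a harmonic limit, as well as the dyadic argument in Proposition~\ref{prop:block}. No result of these two papers is used.

The dot product on $\CC^3$ is bilinear, $e_1,e_2,e_3$ is the standard basis, and $b^\perp=(b^1,b^2)$. We write $\tau_x$ for lattice translations and $B_K$ for the ball of radius $K$ about the origin. The space $\dot H^1\subset L^{2d/(d-2)}(\RR^d)$ is the completion of $C_c^\infty$ in the norm $\norm{\nabla f}_{L^2}$. Constants $C$ and $c$ may change from line to line.

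\section{The Heisenberg ferromagnet}

Fix $d\ge3$ and $\beta>0$. The spins $s_x\in S^2$, $x\in\ZZ^d$, have the uniform a priori measure and the weight $\exp(\beta\sum s_x\cdot s_y)$, the sum being over nearest neighbor edges. Let $\ms G$ be the set of translation invariant Gibbs measures. For a continuous local function $F$, the \emph{perturbation} $F$ is the extra weight $\exp(\sum_x\tau_xF)$, and $P(F)$ is the change of pressure it causes. We recall \cite{Georgii} that
\begin{equation}\label{eq:tangent}
 \lim_{j\downarrow0}P(jF)/j=\max_{\nu\in\ms G}\nu(F).
\end{equation}
Moreover, take the measures on tori of even side $L$ with perturbation $j(F+o(1))$, and let $L\to\infty$ and then $j\downarrow0$. Every limit point lies in $\ms G$ and attains this maximum.

The spontaneous magnetization is $m=\max_{\ms G}\nu(s_0^3)$. \emph{We assume throughout that $m>0$.} This holds for large $\beta$, and $m\to1$ as $\beta\to\infty$ \cite{FSS}. We fix a limit point $\mu$ as above for $F=s_0^3$. It is invariant under the lattice symmetries and under the orthogonal maps of the spins that fix $e_3$. Since $\abs{\nu(s_0)}\le m$ on $\ms G$, almost every ergodic component of $\mu$ has mean spin $me_3$.

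Let $\norm f_{-1}^2=\sum f\cdot(-\Delta)^{-1}f$, with the lattice Laplacian. Gaussian domination \cite{FSS} states that on an even torus, in any uniform field,
\begin{equation}\label{eq:GD0}
 \Big\langle\exp\sum f_x\cdot s_x\Big\rangle\le\exp\big(\norm f_{-1}^2/2\beta\big)\qquad\text{if }\sum f_x=0 .
\end{equation}
Given a finitely supported $f$, subtract its sum spread evenly over a large box and use the ergodic theorem. As $d\ge3$, this gives
\begin{equation}\label{eq:GD}
 \mu\Big(\exp\sum f_x\cdot(s_x-me_3)\Big)\le\exp\big(\norm f_{-1}^2/2\beta\big).
\end{equation}

The macroscopic magnetization is $M_\veps(y)=s_{\lfloor y/\veps\rfloor}$. It is a random element of $X=\{M\in L^\infty(\RR^d;\RR^3):\abs M\le1\}$, which is compact and metrizable in the weak-$*$ topology. For a real field $h\in L^1(\RR^d;\RR^3)$ put
\begin{equation}
 G_\veps(h)=\veps^{d-2}\log\mu\Big(\exp\Big(\veps^{2-d}\int h\cdot M_\veps\Big)\Big).
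\end{equation}
The site $x$ thus feels $\veps^2$ times the average of $h$ over its cell. At this strength the field competes with the exchange interaction on the length $\veps^{-1}$.

A \emph{texture} is a map $n:\RR^d\to S^2$ with $n-e_3\in\dot H^1$. Let $\mc N$ be the set of textures, and $\mc N_\infty$ the set of smooth ones that equal $e_3$ outside a compact set. The exchange energy is
\[
 E_\rho(n)=\frac\rho2\int_{\RR^d}\abs{\nabla n}^2 .
\]

\section{Stability analysis}

\subsection{Stability in complex fields}

For $a\in S^2$ define the open convex cone
\[
 \TT_a=\{b\in\CC^3:\re(a\cdot b)>\abs{\im(b-(a\cdot b)a)}\},\qquad\TT=\TT_{e_3}.
\]
Let $\Xi(b)$ be the partition function of the model on a finite graph with the extra weight $\exp\sum b_x\cdot s_x$. Part (i) below is the Lee-Yang theorem with transverse fields \cite{Asano,Dunlop79}. We include a proof, with the contraction arranged as in \cite{Sph}.

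\begin{prop}\label{prop:LY}
\textup{(i)} If all $b_x\in\TT$, then $\Xi(b)\neq0$.

\textup{(ii)} If all $b_x\in\overline\TT$ and $y_x\ge0$, then $\abs{\Xi(b-ye_3)}\le\abs{\Xi(b+ye_3)}$.

\textup{(iii)} If all $b_x\in\TT$, then $\nabla_{b_x}\log\Xi(b)\in\overline\TT$.
\end{prop}

\begin{proof}
(i) Replace each $s_x$ by the average of $N$ Pauli vectors $\boldsymbol\sigma$, restricted to the symmetric subspace. The normalized quantum partition functions converge to $\Xi$ locally uniformly as $N\to\infty$ \cite{Lieb}. The restriction is obtained from an infinitely strong ferromagnetic coupling within each site. By Trotter's formula and Hurwitz's theorem, it suffices to show that the trace of a product of operators
\[
 A=\big((1-p)+pT_{ik}\big)\bigotimes\nolimits_l\exp(b_l\cdot\boldsymbol\sigma_l)
\]
is nonzero. Here $T_{ik}$ is a transposition, $0\le p\le1$ and $b_l\in\TT$.

The symbol of $A$ is its matrix element between the vector $\bigotimes(1,z_l)$ and the covector $\bigotimes(1,w_l)$. The polynomial
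\[
 (1-p)(1+z_1w_1)(1+z_2w_2)+p(1+z_1w_2)(1+z_2w_1)
\]
has no zero in the open unit polydisc. At a zero, the cross ratio of $z_1,z_2,-1/w_1,-1/w_2$ would be negative. The two pairs would then separate each other on a circle, although they lie in disjoint discs. Next, $\exp(tb\cdot\boldsymbol\sigma)$ moves $z$ according to
\[
 \dot z=(b^1+ib^2)-2b^3z-(b^1-ib^2)z^2,
\]
and $\re(\dot z/z)\le-2\re b^3+2\abs{\im b^\perp}<0$ on $\abs z=1$. So, for some $r>1$, every symbol is nonzero when $\abs{z_l}\le r$ and $\abs{w_l}\le1/r$.

The trace is obtained from the product of the symbols, in separate variables, by contractions $a_0+a_1z+a_2w+a_3zw\mapsto a_0+a_3$. Put $z=r\zeta$ and $w=\zeta/r$, and consider the product of the roots in $\zeta$. This shows that $\abs{a_3}<\abs{a_0}$, so each contraction preserves nonvanishing.

(ii) By continuity we may take $b_x\in\TT$. Let $g(\lambda)=\Xi(b+\lambda ye_3)$ and $Y=\sum y_x$. The entire function $e^{-Y\lambda}g(\lambda)$ is bounded and zero-free on $\re\lambda\ge0$. As $\lambda\to+\infty$ it decays only like a power of $\lambda$. Indeed, by Laplace's method the leading coefficient is a nonzero multiple of the partition function with the spins in the support of $y$ frozen at $e_3$, which is nonzero by (i). Hence $e^{-Y\lambda}g(\lambda)$ is an outer function in the half-plane. The function $e^{-Y\lambda}\overline{g(-\bar\lambda)}$ is bounded there and has the same modulus on the boundary. Therefore $\abs{g(-1)}\le\abs{g(1)}$.

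(iii) By (ii), $\re\partial_{b_x^3}\log\Xi\ge0$. Now $\Xi$ is invariant under $SO(3,\CC)$. This group contains a copy of the Lorentz group $SO_0(2,1)$ that acts on $(\im b^\perp,\re b^3)$ and preserves $\TT$. Applying its elements gives (iii).
\end{proof}

The \emph{fold} $\pi_a$ sends a real vector $b$ to $b-2\min(a\cdot b,0)a$, and is the identity on $\TT_a$. For $e\in S^2$ let $\mu^e$ be $\mu$ rotated to have mean spin $me$. For finitely supported $b$ put $\Xi^e(b)=\mu^e(\exp\sum b_x\cdot s_x)$.

\begin{coro}\label{coro:LY}
\textup{(i)} Let $g\in SO(3,\CC)$, $e\in g\TT$ and $b_x\in g\TT\cup\{0\}$. Then $\Xi^e(b)\ne0$ and $\nabla_{b_x}\log\Xi^e(b)\in g\overline\TT$.

\textup{(ii)} If every $b_x$ is real or in $\TT_a$, then $\abs{\Xi^e(b)}\le\abs{\Xi^{\pi_ae}(\pi_ab)}$.
\end{coro}

\begin{proof}
On a torus, use the field $b$ on a fixed finite set containing its support and the field $te$ elsewhere. Divide by $\Xi(te)$, which does not depend on $e$. Apply Proposition~\ref{prop:LY} and pass to the limit defining $\mu$, using Hurwitz's theorem for (i).
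\end{proof}

On the complex sphere $\{n\cdot n=1\}$ we use the coordinates
\[
 n(z,w)=\frac{(z+w,\,-i(z-w),\,1-zw)}{1+zw},\qquad z=\frac{n^1+in^2}{1+n^3},\quad w=\frac{n^1-in^2}{1+n^3}.
\]
Real vectors correspond to $w=\bar z$. A direct computation gives
\begin{gather}
 n(z,w)\cdot n(Z,W)=1-\frac{2(z-Z)(w-W)}{(1+zw)(1+ZW)},\label{eq:dot}\\
 \re n^3=\frac{1-\abs{zw}^2}{\abs{1+zw}^2},\qquad(\re n^3)^2-\abs{\im n^\perp}^2=\frac{(1-\abs z^2)(1-\abs w^2)}{\abs{1+zw}^2}.\nonumber
\end{gather}
Thus $n\in\TT$ exactly when $\abs z,\abs w<1$, and $n\in\overline\TT$ implies $\abs z,\abs w\le1$. The eigenvectors of $n\cdot\boldsymbol\sigma$ are $(1,z)$ and $(-w,1)$. Hence $SO(3,\CC)$ acts on $z$ and on $-1/w$ by one and the same M\"obius map, and every M\"obius map arises in this way.

\subsection{Correlation inequalities}

Write $s^3_x=\sigma_xr_x$ with $\sigma_x=\pm1$ and $r_x\ge0$. Write $s_x^\perp=\varrho_x(\cos\varphi_x,\sin\varphi_x)$ with $\varrho_x=(1-r_x^2)^{1/2}$. Given $r$, the signs and the angles form independent Ising and XY ferromagnets. By the inequalities of Griffiths and Ginibre \cite{Ginibre}, the logarithms of their partition functions have nonnegative mixed derivatives in $r$. Hence, in nonnegative fields along $e_3$ and with any single-site potential depending on $r_x$, the law of $r$ satisfies the FKG lattice condition and increases stochastically with the fields \cite{Dunlop76,CC}.

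Let $U=\frac12\sum_{y\sim0}(s_0^3+s_y^3)^2$. The next lemma combines Dunlop's duplication \cite{Dunlop76} with a device of Lebowitz \cite{Lebowitz}.

\begin{lemma}\label{lem:Leb}
Let $\av\cdot$ and $\av\cdot'$ be the torus measures with perturbations $ts_0^3+uU$ and $t's_0^3+u'U$, where $t\ge t'\ge0$ and $u\ge u'>-\beta/2$. Put $M=\av{s_0^3}$ and $M'=\av{s_0^3}'$. Then
\[
 M'\big(\av U-\av U'\big)\le8d\,(M-M').
\]
\end{lemma}

\begin{proof}
Take independent samples and write $s,s'$ for their third components. In the a priori measure, condition on all the products $\sigma_x\sigma_x'$ and the unordered pairs $\{r_x,r_x'\}$. Then the $\sigma_x$ and $\eta_x=\operatorname{sign}(r_x-r_x')$ are independent uniform signs. Each of $s_x\pm s_x'$, $r_x^2-r_x'^2$ and $\varrho_x'\pm\varrho_x$ is a nonnegative constant times a monomial in $\sigma_x,\eta_x$. So the sum of the two exponents is a constant plus a polynomial, with nonnegative coefficients, in $\sigma$, $\eta$ and the functions $\cos(\varphi_x'-\varphi_y')\pm\cos(\varphi_x-\varphi_y)$. All monomials in these variables have nonnegative integrals \cite{Ginibre}.

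The factor $1-s_ys_y'$ is nonnegative and is fixed by the conditioning. Hence $s_x-s_x'$ and $(s_x-s_x')(1-s_ys_y')$ have nonnegative means. This gives $M\ge M'$ and
\[
 M'\big(\av{s_xs_y}-\av{s_xs_y}'\big)\le(M-M')\big(1+\av{s_xs_y}'\big)\le2(M-M').
\]
Sum over the terms of $U$, whose coefficients add up to $4d$.
\end{proof}

\section{Cauchy-Born rule}

In the present scaling the Cauchy-Born rule says that the spins are locally in equilibrium, with a magnetization of length $m$. We first consider homogeneous states.

\begin{theorem}\label{thm:CB}
Every ergodic $\nu\in\ms G$ satisfies $\abs{\nu(s_0)}=m$.
\end{theorem}

\begin{proof}
Let $u_*=\max_{\ms G}\nu(U)$.

\emph{Step 1: all maximizers of $U$ have the same correlations $\nu(s^3_xs^3_y)$.}
Let $\omega_\Lambda$ be the Gibbs measure in a box with boundary spins $e_3$, and let $F$ be an increasing local Lipschitz function of $r$. On a torus, the law of $r$ under the perturbation $jF$ is dominated by its law under the perturbation $Cjr_0$, by FKG. It increases further when an infinite field is applied outside $\Lambda$. By \eqref{eq:tangent}, $\nu(F)\le\omega_\Lambda(F)$ for all $\nu\in\ms G$. So the law of $r$ under $\nu$ is dominated by its law under $\omega_\Lambda$. It is also dominated by its law under $\omega\in\ms G$, a limit of spatial averages of the $\omega_\Lambda$.

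Let $\av\cdot_r^+$ be the plus state of the Ising model on $\ZZ^d$ with couplings $\beta r_xr_y$. Its correlations increase with $r$. Under $\nu$, the signs given $r$ form a Gibbs state of this model. For neighbors $x,y$ in $\Lambda$ we get
\[
 \nu(s_x^3s_y^3)\le\nu\big(r_xr_y\av{\sigma_x\sigma_y}_r^+\big)\le\omega_\Lambda\big(r_xr_y\av{\sigma_x\sigma_y}_r^+\big)\le\omega_\Lambda(s_x^3s_y^3).
\]
After averaging, the last term becomes $\omega(s_x^3s_y^3)$. Also $\nu(r_0^2)\le\omega(r_0^2)$.

If $\nu(U)=u_*$, these are equalities. A monotone coupling then shows that $r$ has the same law under $\nu$ and $\omega$. Moreover, the conditional state $\gamma$ of the signs almost surely agrees with the plus state on nearest neighbor products. Lebowitz's inequality \cite{Lebowitz} reads
\[
 \av{\sigma_A}^+-\gamma(\sigma_A)\ge\big|\av{\sigma_{A'}}^+\gamma(\sigma_A\sigma_{A'})-\gamma(\sigma_{A'})\av{\sigma_A\sigma_{A'}}^+\big|.
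\]
By induction along a path it extends the agreement to all pairs. This proves Step 1.

\emph{Step 2: $\mu(U)=u_*$, and $\max_{\ms G}\nu(\zeta s_0^3-U)=\zeta m-u_*$ for $\zeta\ge32d/m$.}
Use Lemma~\ref{lem:Leb} with $(t',u')=(\zeta j,-j)$ and $t=u^2$. Let $L\to\infty$, then $j\to0$, then $u\to0$. The primed measures tend to a maximizer of $\zeta s_0^3-U$, with mean values $M'$ and $U'$. The unprimed ones tend to a maximizer of $U$. Thus $M'(u_*-U')\le8d(m-M')$. Comparison with $\mu$ gives $\zeta(m-M')\le\mu(U)-U'\le u_*-U'\le4d$. So $M'\ge m/2$, and the two inequalities force $M'=m$ and $U'=\mu(U)=u_*$.

\emph{Step 3: if $\nu\in\ms G$ is ergodic, then $v_x=\nu(s_x\mid\text{tail})$ equals $\nu(s_0)$.}
The measure conditioned on the tail is Gibbs. On a box of side $L$ its density with respect to the torus measure is therefore at most $\exp(CL^{d-1})$. Use Jensen's inequality and \eqref{eq:GD0} with $f=-\beta\Delta v$ on the torus. This gives $\sum\abs{v_x-v_y}^2\le CL^{d-1}$, the sum being over the edges of the box. Taking expectations shows that $v_x$ does not depend on $x$. By ergodicity it is constant.

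\emph{Step 4.}
Let $g_{xy}$ be independent standard Gaussian vectors in $\RR^2\times\{0\}$, one for each edge. Let $\Xi_{j,L}(\zeta)$ be the torus partition function with coupling $\beta-2j$ and fields $j\zeta e_3+\sqrt{2j}\sum_{y\sim x}g_{xy}$. Put
\[
 q_{j,L}(\zeta)=\frac1{jL^d}\,\EE\log\Big|\frac{\Xi_{j,L}(\zeta)}{\Xi_{0,L}}\Big|-2d .
\]
By Proposition~\ref{prop:LY} this is harmonic on $\re\zeta>0$. Since
\begin{equation}\label{eq:id}
 \abs{s_x^\perp+s_y^\perp}^2-2s_x\cdot s_y-2=-(s_x^3+s_y^3)^2,
\end{equation}
$e^{-2djL^d}\EE\,\Xi_{j,L}(\zeta)$ is the partition function with perturbation $j(\zeta s_0^3-U)$. Jensen's inequality gives $q_{j,L}(\zeta)\le q_{j,L}(\re\zeta)\le\re\zeta$. For real $\zeta$ it also gives
\begin{equation}\label{eq:qup}
 \limsup_{j\to0}\limsup_{L\to\infty}q_{j,L}(\zeta)\le\max_{\ms G}\nu(\zeta s_0^3-U).
\end{equation}

For a lower bound, let $\nu\in\ms G$ be ergodic with $\nu(s_0^\perp)=0$. Up to boundary terms, $\Xi_{j,L}/\Xi_{0,L}$ is the $\nu$-expectation of the perturbing weight in a box. Condition on the $\sigma$-algebra $\ms F$ of the spins that have a coordinate in $\ell\ZZ$, and apply Jensen's inequality to the outer expectation. The cubes between these planes are conditionally independent. In each cube, expand the logarithm in cumulants and average over $g$. Up to $O_\ell(j^{3/2})$, the result is $j$ times the conditional mean of $\zeta\sum s_x^3-2\sum s_x\cdot s_y$, plus $j$ times the sum over edges of the conditional variances of $s_x^\perp+s_y^\perp$. By Step 3 and backward martingale convergence, $\nu(s_x^\perp\mid\ms F)$ is small in $L^2$ when $x$ is far from the planes. Let $j\to0$, then $\ell\to\infty$, and use \eqref{eq:id}. We obtain
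\begin{equation}\label{eq:qlow}
 \liminf_{j\to0}\liminf_{L\to\infty}q_{j,L}(\zeta)\ge\zeta\nu(s_0^3)-\nu(U),\qquad\zeta>0 .
\end{equation}

By Harnack's inequality we can extract a harmonic limit $q$, as $L\to\infty$ and then $j\to0$. By Step 2, \eqref{eq:qup}, and \eqref{eq:qlow} for an ergodic component of $\mu$, we have $q(\zeta)=\zeta m-u_*$ for large real $\zeta$. By analyticity this holds for all $\zeta>0$.

Now take any ergodic $\nu\in\ms G$ and rotate it so that $\nu(s_0^\perp)=0$. Letting $\zeta\to0$ in \eqref{eq:qlow} gives $\nu(U)=u_*$. By Steps 1 and 2, $\nu(s_0^3s_x^3)=\mu(s_0^3s_x^3)$ for all $x$. Averaging over $x$ gives $\nu(s_0^3)^2=m^2$.
\end{proof}

The rule extends to all states whose free energy is of the order of the exchange energy. Let $\phi_r=r^{-d}\mathbf 1_{[0,r]^d}$. Fix lengths $r_\veps$ with $r_\veps\to0$ and $r_\veps/\veps\to\infty$, and define the local magnetization $\overline M_\veps=\phi_{r_\veps}*M_\veps$.

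\begin{prop}\label{prop:block}
Let $B$ be a ball and $\eta,A>0$. For all sufficiently small $\delta$,
\[
 \limsup_{\veps\to0}\veps^{d-2}\log\mu\Big(\norm{\overline M_\veps-\phi_\delta*M_\veps}_{L^1(B)}+\big\|\abs{\overline M_\veps}-m\big\|_{L^1(B)}>\eta\Big)\le-A .
\]
\end{prop}

\begin{proof}
Let $\Lambda=[-2^p,2^p)^d\cap\ZZ^d$ have $N\asymp\veps^{-d}$ sites and cover the rescaled unit neighborhood of $B$. For $k$ a power of two, let $M^k$ be $M_\veps$ averaged over the dyadic cubes of side $k$. The sum $X_k$ over $\Lambda$ of the $\ell^1$ norms of $M^k-M^{2k}$ is the maximum of $2^{3N/k^d}$ linear forms $\sum f_x\cdot s_x$, one for each choice of signs. Each $f$ is bounded and has sum zero on every dyadic cube of side $2k$. So $\norm f_{-1}^2\le Ck^2N$ by Poincar\'e's inequality. By \eqref{eq:GD},
\[
 \mu(X_k>aN)\le\exp\big(3Nk^{-d}-ca^2Nk^{-2}\big).
\]
Take $a=C_A(k^{1-d/2}+k\veps)$ and sum over the dyadic scales. Outside an event of probability $\exp(-2A\veps^{2-d})$,
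\[
 \norm{M^k-M^{k'}}_{L^1}\le C_A(k^{1-d/2}+k'\veps)\qquad(k<k').
\]
Choose $k$ large and $k'\asymp\delta_1/\veps$, with $\delta_1$ small, so that this is at most $\eta$. Now $\phi_r*(M_\veps-M^k)$ is $O(\veps k/r)$, and $\phi_r*M^{k'}-M^{k'}$ is $O(r/\delta_1)$ in $L^1(B)$. Hence all the $\phi_r*M_\veps$ with $\veps k/\eta\le r\le\eta\delta_1$ are within $C\eta$ of each other in $L^1(B)$.

It remains to control the length of $\phi_{\ell\veps}*M_\veps$ for one large fixed $\ell$. Let $s^\ell$ be the average spin in a cube of side $\ell$, and $F=\abs{\abs{s^\ell}-m}$. By Theorem~\ref{thm:CB}, every $\nu\in\ms G$ has $\nu(\abs{s^\ell})\ge m$, and $\nu(\abs{s^\ell}^2)$ decreases to $m^2$ along powers of two. By Dini's theorem the convergence is uniform on $\ms G$. So $\max_{\ms G}\nu(F)<\eta/2$ for large $\ell$. By \eqref{eq:tangent} and the exponential Chebyshev inequality, $\mu(\sum_\Lambda\tau_xF>\eta N)\le e^{-cN}$. Since $\eta$ is arbitrary, the proposition follows.
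\end{proof}

\section{Main results}

A set $\Sigma\subset(0,1)$ has \emph{logarithmic density one} if $\{t>0:e^{-t}\in\Sigma\}$ has density one in $(0,\infty)$.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $m>0$. There exist a set $\Sigma$ of logarithmic density one and constants
\[
 \beta m^2\le\rho_\veps\le\beta
\]
with the following property. Let $\veps\to0$ along any sequence in $\Sigma$ on which $\rho_\veps$ has a limit $\rho$. Then, for every closed $\mc C\subset X$ and every open $\mc O\subset X$,
\begin{align*}
 \limsup\veps^{d-2}\log\mu(M_\veps\in\mc C)&\le-\inf\{E_\rho(n):n\in\mc N,\ mn\in\mc C\},\\
 \liminf\veps^{d-2}\log\mu(M_\veps\in\mc O)&\ge-\inf\{E_\rho(n):n\in\mc N_\infty,\ mn\in\mc O\}.
\end{align*}
\end{theorem}

In particular, the cost of a smooth texture $n$ is exactly $E_\rho(n)$. The set $\Sigma$ and the constants do not depend on the texture.

We now add the weak interactions of micromagnetics, with strength $\veps^2$ per site. They act on the local magnetization in a bounded region $\Omega$. For $h\in L^2(\Omega)$, a Lipschitz anisotropy function $a$ and $\kappa\ge0$, let
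\[
 \mc W(M)=\int_\Omega\big(a(M)-h\cdot M\big)+\frac\kappa2\int_{\RR^d}\abs{\nabla u}^2,\qquad\Delta u=\operatorname{div}(\mathbf 1_\Omega M).
\]
The free energy is $f_\veps=-\veps^{d-2}\log\mu\big(\exp(-\veps^{2-d}\mc W(\overline M_\veps))\big)$. The Landau-Lifshitz functional is
\[
 \mc I(n)=\frac\rho2\int_{\RR^d}\abs{\nabla n}^2+\mc W(mn).
\]

\begin{coro}\label{coro:main}
Along the sequences of Theorem~\ref{thm:main},
\[
 \min_{\mc N}\mc I\le\liminf f_\veps\le\limsup f_\veps\le\inf_{\mc N_\infty}\mc I .
\]
Suppose that some minimizer of $\mc I$ is a limit of smooth textures in $\dot H^1$. Then $f_\veps\to\min\mc I$. Moreover, under the perturbed Gibbs measure, the $L^2(\Omega)$ distance from $\overline M_\veps$ to the set $\{mn:n\text{ minimizes }\mc I\}$ tends to zero in probability.
\end{coro}

\begin{proof}
The functional $\mc W$ is bounded and $L^2(\Omega)$-Lipschitz on $X$. By Proposition~\ref{prop:block} we may replace $\overline M_\veps$ by $\phi_\delta*M_\veps$, with an error that vanishes as $\delta\to0$. The map $M\mapsto\mc W(\phi_\delta*M)$ is continuous on $X$. Apply the two halves of Varadhan's lemma \cite{DZ}, and let $\delta\to0$ using $\norm{\phi_\delta*n-n}_{L^2}\le C\delta\norm{\nabla n}_{L^2}$. This proves the inequalities. The same upper bound on probabilities, applied to the event that the distance exceeds a fixed number, proves the last statement.
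\end{proof}

The terms of $\mc W$ are supplied by the microscopic interaction. What is derived is the constraint $\abs M=m$ and the exchange term. The approximation hypothesis holds, for example, if a minimizer takes values in a closed hemisphere. For $d=3$ the obstruction to approximation is the presence of Bloch points \cite{Bethuel}.

\begin{remark}
Energies are measured in units of the temperature, so $\rho_\veps/\beta\in[m^2,1]$ is the thermal reduction factor of the exchange constant. We expect that $\rho_\veps$ converges to the helicity modulus and that no scales are exceptional. The scales are restricted only to ensure that the \emph{linear} response is local, in Lemma~\ref{lem:scaling}.
\end{remark}

\section{Two scale analysis}

\subsection{Limit functionals}

Let $\ms X$ be the set of $1$-Lipschitz functions on $L^1(\RR^d;\RR^3)$ that vanish at $0$. It is compact and metrizable under pointwise convergence, and contains each $G_\veps$. Let $\ms X_0$ be the set of limit points of $G_\veps$ as $\veps\to0$. Each $G\in\ms X_0$ is invariant under translations and under the cubic group.

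Fix $G\in\ms X_0$ and a sequence along which $G_\veps\to G$. Since $X$ is compact, $M_\veps$ satisfies a large deviation principle along a subsequence, with speed $\veps^{2-d}$ and some lower semicontinuous rate function $I$ \cite{DZ}. By Proposition~\ref{prop:block}, $I(M)<\infty$ implies $\abs M=m$ almost everywhere. By \eqref{eq:GD},
\[
 G(h)\le m\int h^3+\frac1{2\beta}\int h\cdot(-\Delta)^{-1}h\qquad(h\in C_c^\infty).
\]
By duality, $I$ is finite only at $M=mn$ with $n\in\mc N$. Writing $J(n)=I(mn)$ and using Varadhan's lemma, we have
\begin{equation}\label{eq:G}
 J\ge E_{\beta m^2},\qquad G(h)=\max_{n\in\mc N}\Big(m\int h\cdot n-J(n)\Big),\qquad J(e_3)=0 .
\end{equation}
For $K>0$ and a ball $B$ define
\begin{equation}\label{eq:Phi}
 \Phi_{K,B}(n)=Km\abs B-G(K\mathbf 1_Bn)=\min_{n'\in\mc N}\Big(J(n')+\frac{Km}2\int_B\abs{n-n'}^2\Big).
\end{equation}
This increases with $K$ and $B$. By lower semicontinuity, $\Phi_K:=\Phi_{K,B_K}$ increases to $J$ as $K\to\infty$. In particular $G$ determines $J$.

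For real $\theta\in C_c^\infty$ let $n_\theta=(\sin\theta,0,\cos\theta)$. We claim that
\begin{equation}\label{eq:MW}
 \Phi_{K,B}(n_\theta)\le\frac\beta2\int\abs{\nabla\theta}^2 .
\end{equation}
In the expectation defining $G_\veps(K\mathbf 1_Bn_\theta)$, rotate $s_x$ about $e_2$ by the angle $\theta_x=\theta(\veps x)$. Then apply Jensen's inequality in the measure with field $K\mathbf 1_Be_3$. The term of the exponent that is odd in $s^1$ has mean zero. The rest is at least $-\beta\sum(1-\cos(\theta_x-\theta_y))$. This proves \eqref{eq:MW}.

\subsection{Response to complex fields}

Fix $K$ and $B$. Let $\ms T$ be the open convex set of $h\in L^\infty(B;\CC^3)$ whose essential range lies in $\TT$. By Corollary~\ref{coro:LY}, $G_\veps$ extends holomorphically to $\ms T$. Its gradient takes values in $\overline\TT$, and is bounded by one for real $h$. Its products with the vectors $(iv,1)$, $v\in\RR^2$, $\abs v\le1$, have nonnegative real part, and these vectors span $\CC^3$. By Carath\'eodory's inequality the gradients are bounded in $L^\infty(B)$, locally uniformly in $h$ and uniformly in $\veps$.

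By Vitali's theorem $G$ extends holomorphically to $\ms T$, and the gradients converge weak-$*$ to a holomorphic map $h\mapsto M(h)\in L^\infty(B;\overline\TT)$. For real $h$, $M(h)$ is $m$ times the restriction to $B$ of any maximizer in \eqref{eq:G}. So $M(h)\cdot M(h)=m^2$ for real $h$, and by analytic continuation for all $h\in\ms T$.

For $z,w$ in the open unit ball of $L^\infty(B)$ we may therefore write
\[
 M\big(Kn(z,w)\big)=m\,n(Z,W),
\]
where $Z$ and $W$ are holomorphic functions of $(z,w)$ with values in $L^\infty(B)$. They satisfy the following \emph{disc principle}: if a closed disc contained in $\{\abs\zeta<1\}$ contains $0$ and the values of $z$, then it contains the values of $Z$.

To see this, enlarge the disc slightly and take $g\in SO(3,\CC)$ whose M\"obius map sends the unit disc onto it. Then $g\TT$ contains $e_3$ and the values of $n(z,w)$, because $-1/w$ lies outside the disc. Corollary~\ref{coro:LY}(i) gives $M\in g\overline\TT$, which is the claim. The reflection $s^2\mapsto-s^2$ exchanges $z$ with $w$ and $Z$ with $W$.

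Define the linear response $Qz=\partial_zZ(0,0)[z]$, and put
\[
 V(z)=Q\abs z^2-2\re(\bar z\,Qz)+\abs z^2,\qquad\delta_0=\tfrac1{64}.
\]

\begin{prop}\label{prop:Schwarz}
The operator $Q$ preserves positivity, and $Q1\le1$. If $\norm z_\infty,\norm w_\infty\le\delta_0$, then almost everywhere in $B$
\[
 \abs{Z-Qz}+\abs{Z-z}^2\le C\,V(z),
\]
where $C$ is an absolute constant.
\end{prop}

\begin{proof}
It suffices to prove the inequalities after applying an arbitrary character $\xi$ of the algebra $L^\infty(B)$. Adjoin a point at infinity by considering pairs $u=(z,a)$ in the algebra $L^\infty(B)\oplus\CC$. For fixed $w$ put
\[
 F(u)=4\,\xi\Big(Z\big(\tfrac14(z-a),w\big)\Big)+a .
\]
Then $F(u+c)=F(u)+c$ for constants $c$. By the disc principle, $F(0)=0$ and $\abs{F(u)}\le\norm u$ for $\norm u<1$. Expand $F=\Lambda+\sum_{k\ge2}P_k$ in homogeneous polynomials, each of norm at most one.

The linear term has $\Lambda1=1$, so it is a positive functional. It is holomorphic in $w$ and real on real $u$. Hence it does not depend on $w$, and $\Lambda u=\xi(Qz)+(1-\xi(Q1))a$. This proves the first assertion.

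For real $\theta$, the function $\zeta\mapsto F(\zeta e^{i\theta})/\zeta$ is bounded by one on the unit disc. Its constant term is $\Lambda e^{i\theta}$. Wiener's bound on the other Taylor coefficients of such a function gives
\[
 \abs{P_k(e^{i\theta})}\le1-\abs{\Lambda e^{i\theta}}^2\le\Lambda\abs{e^{i\theta}-1}^2\le\Lambda\theta^2 .
\]
Now let $\theta=\alpha+i\gamma$ with $\alpha,\gamma$ real and $\norm\theta\le1$. The entire function $p(\lambda)=P_k(e^{i(\alpha+\lambda\gamma)})$ is bounded by $e^{k\abs{\im\lambda}}$. On the real axis it is bounded by $(1+\lambda^2)\Lambda\abs\theta^2$. The maximum principle for $p(\lambda)e^{ik\lambda}(\lambda+i)^{-2}$ in the upper half-plane gives $\abs{P_k(e^{i\theta})}\le4e^k\Lambda\abs\theta^2$. Since $e<4$, we can sum over $k$ at $u=\frac14e^{i\theta}$. This yields
\[
 \abs{F(u)-\Lambda u}\le C\,\Lambda\abs{u-\tfrac14}^2\qquad\text{if }\norm{u-\tfrac14}\le\tfrac18 .
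\]
By translation the same holds with any constant in place of $\frac14$. Take $u=(4z,0)$ and the constant $4\xi(z)$. Since $\Lambda\abs{u-4\xi(z)}^2=16\,\xi(V(z))$, we get $\abs{Z-Qz}\le CV(z)$. Finally $\abs{Qz-z}^2\le V(z)\le4\delta_0^2$, by the Cauchy-Schwarz inequality for $\Lambda$.
\end{proof}

Write $\Phi_{K,B}(z,w)$ for the holomorphic extension of $\Phi_{K,B}(n(z,w))$. It is symmetric in $z$ and $w$. By \eqref{eq:dot},
\begin{equation}\label{eq:dPhi}
 \partial_w\Phi_{K,B}(z,w)[v]=2Km\int_B\frac{v\,(z-Z)}{(1+zw)^2}\,\frac{1+zW}{1+ZW}.
\end{equation}
Since $Z=0$ when $z=0$, we have $\Phi_{K,B}(0,w)=\Phi_{K,B}(z,0)=0$. The quadratic term of $\Phi_{K,B}$ is $2\mc E_{K,B}(z,w)$, where
\[
 \mc E_{K,B}(f,g)=Km\int_Bf\,(g-Qg).
\]
Hence $Q$ is symmetric. Being sub-Markovian, it is a contraction on $L^2(B)$, and $\mc E_{K,B}$ is a Dirichlet form. The last factor in \eqref{eq:dPhi} is $1+O(\abs{z-Z})$. So for $\norm z_\infty,\norm w_\infty\le\delta_0$, Proposition~\ref{prop:Schwarz} gives
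\begin{equation}\label{eq:key}
 \Big|\partial_w\Phi_{K,B}(z,w)[v]-2\mc E_{K,B}\Big(z,\frac v{(1+zw)^2}\Big)\Big|\le CKm\int_B\abs v\,V(z).
\end{equation}
Expanding the definitions gives also
\begin{equation}\label{eq:carre}
 Km\int_B\abs v\,V(z)=2\re\mc E_{K,B}(\abs v\bar z,z)-\mc E_{K,B}(\abs v,\abs z^2).
\end{equation}

\subsection{Locality of the linear response}

For real $\theta\in C_c^\infty$ we have $\mc E_{K,B}(\theta,\theta)=\lim_{t\to0}2t^{-2}\Phi_{K,B}(n_{t\theta})$. This increases with $K$ and $B$, and is at most $\beta\norm{\nabla\theta}_{L^2}^2$ by \eqref{eq:MW}. So these forms are uniformly bounded on $\dot H^1$, and converge to a form $\mc E_G$ as $K\to\infty$ and $B\uparrow\RR^d$.

The limit is translation invariant. It is therefore a Fourier multiplier with a symbol $0\le\psi(k)\le\beta\abs k^2$. It is also Markovian, so its closure in $L^2$ generates a convolution semigroup. By the L\'evy-Khintchine formula \cite{BF} and cubic symmetry,
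\begin{equation}\label{eq:LK}
 \psi(k)=\rho_G\abs k^2+\int(1-\cos k\cdot y)\,\Pi_G(\mathrm dy),\qquad0\le\rho_G\le\beta,
\end{equation}
for a measure $\Pi_G\ge0$ on $\RR^d\setminus\{0\}$. We call $G$ \emph{local} if $\Pi_G=0$.

A change of scale acts on $\ms X$ by the continuous flow
\[
 (S_\lambda G)(h)=\lambda^{2-d}G\big(\lambda^{-2}h(\cdot/\lambda)\big).
\]
We have $S_\lambda G_\veps=G_{\veps/\lambda}$, so $\ms X_0$ is invariant.

\begin{lemma}\label{lem:scaling}
Under any $S$-invariant probability measure on $\ms X_0$, almost every $G$ is local.
\end{lemma}

\begin{proof}
Fix a real $\theta\in C_c^\infty$ with $\norm{\nabla\theta}_{L^2}=1$. The function $e(G)=\mc E_G(\theta,\theta)$ is bounded. It is Borel, being an iterated limit of continuous functions. By \eqref{eq:LK}, $e(G)\ge\rho_G$, with equality only if $G$ is local. By \eqref{eq:Phi}, the symbol of $S_\lambda G$ is $\lambda^2\psi(k/\lambda)$. So $e(S_\lambda G)\to\rho_G$ as $\lambda\to0$. By invariance and bounded convergence, $e(G)$ and $\rho_G$ have the same mean.
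\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

In the next three lemmas $G\in\ms X_0$ is local, and $\rho=\rho_G$. Thus $\mc E_G(f,g)=\rho\int\nabla f\cdot\nabla g$. We first identify $J$ on small textures.

\begin{lemma}\label{lem:small}
If $n\in\mc N$ and $\norm{n-e_3}_\infty<\delta_0$, then $J(n)=E_\rho(n)$.
\end{lemma}

\begin{proof}
Let $\mc A$ be the complex Banach algebra $\dot H^1\cap L^\infty$, and let $\mc U=\{z\in\mc A:\norm z_\infty<\delta_0\}$. By \eqref{eq:key} and \eqref{eq:carre}, the functions $\Phi_K$ are locally bounded on $\mc U\times\mc U$, uniformly in $K$. They converge when $w=\bar z$. By Vitali's theorem they converge everywhere, with their derivatives, to a holomorphic function $\Phi$. We must show that
\[
 D(z,w):=\Phi(z,w)-2\rho\int\frac{\nabla z\cdot\nabla w}{(1+zw)^2}
\]
vanishes, since the last term is $E_\rho(n(z,w))$.

The right side of \eqref{eq:carre} tends to $2\rho\int\abs v\abs{\nabla z}^2$. The $w$-derivative of the last term of $D$, in the direction $v$, equals
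\[
 2\mc E_G\Big(z,\frac v{(1+zw)^2}\Big)+4\rho\int\frac{vw\,\nabla z\cdot\nabla z}{(1+zw)^3}.
\]
So \eqref{eq:key} and symmetry give, for $v\in\mc A$,
\begin{equation}\label{eq:D}
 \abs{\partial_wD(z,w)[v]}\le C\int\abs v\abs{\nabla z}^2,\qquad\abs{\partial_zD(z,w)[v]}\le C\int\abs v\abs{\nabla w}^2 .
\end{equation}
Fix $w$. By the first bound, $\partial_wD(z,w)[v]=\int v\,g_z$ for a unique function $g_z$, and $\abs{g_z}\le C\abs{\nabla z}^2$.

Let $z$ be real with $\norm z_\infty<\delta_0/2$. For large $k$ and complex $\abs\lambda<k\delta_0/2$ put
\[
 z_\lambda=z+\lambda k^{-1}\sin(kz)\in\mc U,\qquad\nabla z_\lambda=(1+\lambda\cos kz)\nabla z .
\]
The function $g_{z_\lambda}/\abs{\nabla z}^2$ is a locally bounded, weak-$*$ holomorphic function of $\lambda$ with values in $L^\infty(\abs{\nabla z}^2\mathrm dx)$. It is therefore given almost everywhere by a convergent power series. So for almost every point, $g_{z_\lambda}/(1+\lambda\cos kz)^2$ is holomorphic in $\lambda$, after removal of its singularity, and bounded by $C\abs{\nabla z}^2$. The Schwarz lemma on the disc $\abs\lambda<k\delta_0/2$ gives
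\[
 \big|g_{z_1}-(1+\cos kz)^2g_z\big|\le Ck^{-1}\abs{\nabla z}^2 .
\]
Since $\nabla z=0$ almost everywhere on the preimage of a null set, the image of the measure $vg_z\,\mathrm dx$ under $z$ is absolutely continuous. By the Riemann-Lebesgue lemma,
\[
 \int v\,g_{z_1}\longrightarrow\frac32\int v\,g_z\qquad(k\to\infty).
\]

On the other hand, the second bound in \eqref{eq:D} gives $\abs{D(z_1,w')-D(z,w')}\le Ck^{-1}\norm{\nabla w'}_{L^2}^2$ for all $w'\in\mc U$. By Cauchy's formula in $w'$, it follows that $\int v\,g_{z_1}\to\int v\,g_z$. Hence $g_z=0$. So $\partial_wD$ vanishes for small real $z$, and by analyticity for all $z\in\mc U$. Since $D(z,0)=0$, the lemma follows.
\end{proof}

To pass to large textures we fold the sphere. We claim that for every $e\in S^2$ there is a composition $\pi$ of finitely many folds $\pi_a$, all with $a\cdot e\ge c_0$, that maps $S^2$ to within distance $\delta_0/4$ of $e$. Here $c_0>0$ is an absolute constant.

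Indeed, take $e=e_3$ and a small angle $\alpha$. Fold alternately in the two planes through the first axis that make the angle $\alpha$ with $e_3$. After finitely many steps the sphere lies in the wedge between them, so that $\abs{n^2}\le\sin\alpha$. Then do the same with the planes through the second axis, which leaves $n^2$ unchanged. The image is within $2\alpha$ of $e_3$, which proves the claim. A fold takes the absolute value of one coordinate. Therefore $\abs{\nabla(\pi\circ n)}=\abs{\nabla n}$ almost everywhere.

\begin{lemma}\label{lem:lower}
For every $n\in\mc N$ we have $J(n)\ge E_\rho(n)$.
\end{lemma}

\begin{proof}
If $a\cdot e_3\ge0$, Corollary~\ref{coro:LY}(ii) gives $G(h)\le G(\pi_ah)$. This holds first for continuous real $h$ of compact support, and then for $h\in L^1$ by density. Take the map $\pi$ associated with $e_3$. By \eqref{eq:Phi} and Lemma~\ref{lem:small},
\[
 J(n)\ge J(\pi\circ n)=E_\rho(\pi\circ n)=E_\rho(n).\qedhere
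\]
\end{proof}

\begin{lemma}\label{lem:upper}
For every $n\in\mc N_\infty$ we have $J(n)=E_\rho(n)$.
\end{lemma}

\begin{proof}
Let $\delta_1$ be a small absolute constant. Suppose that $n_0,n_1\in\mc N_\infty$ are both within $\delta_1$ of some $e\in S^2$ wherever they differ. We first show that if the lemma holds for $n_0$, then it holds for $n_1$.

For complex $\abs\lambda<2$ put $u_\lambda=n_0+\lambda(n_1-n_0)$ and $n_\lambda=u_\lambda/\sqrt{u_\lambda\cdot u_\lambda}$. Let $\pi$ be the map associated with $e$. Where $n_0\ne n_1$, the values of $n_\lambda$ are within $C\delta_1$ of $e$. So they lie in $\TT_a$ for every fold $\pi_a$ of $\pi$, and $\pi$ fixes them. Elsewhere $n_\lambda$ is real and independent of $\lambda$. Thus $\pi\circ n_\lambda$ is holomorphic in $\lambda$. It takes values in $\TT_{e'}$, where $e'=\pi(e_3)$.

Let $b_x(\lambda)=K\veps^2(\mathbf 1_{B_K}n_\lambda)(\veps x)$ and
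\[
 v(\lambda)=\veps^{d-2}\log\bigg|\frac{\Xi^{e'}(\pi b(\lambda))}{\Xi^{e_3}(b(\lambda))}\bigg| .
\]
By Corollary~\ref{coro:LY}(i) the numerator has no zeros, so $v$ is superharmonic. By repeated use of Corollary~\ref{coro:LY}(ii), $v\ge0$. A nonnegative superharmonic function on $\abs\lambda<2$ satisfies
\begin{equation}\label{eq:super}
 \int_0^1v(\lambda)\ud\lambda\le Cv(0)
\end{equation}
with an absolute constant. This follows from the Riesz decomposition. For the harmonic part, and for Green functions with pole in $\abs\lambda>\frac32$, it is Harnack's inequality. For the other poles the left side is bounded above and the right side is bounded below.

Let $R$ be a rotation with $Re'=e_3$, and put $\tilde n_\lambda=R\circ\pi\circ n_\lambda$. For $\lambda\in[0,1]$, $v(\lambda)$ converges boundedly to $\Phi_K(n_\lambda)-\Phi_K(\tilde n_\lambda)$ as $\veps\to0$. By Lemma~\ref{lem:small}, this tends to $J(n_\lambda)-E_\rho(n_\lambda)$ as $K\to\infty$. The limit is zero at $\lambda=0$. By \eqref{eq:super} and Fatou's lemma, it is zero for almost every $\lambda\in[0,1]$. Lower semicontinuity of $J$ and Lemma~\ref{lem:lower} now give $J(n_1)=E_\rho(n_1)$.

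Next suppose that $n$ is joined to the constant $e_3$ by a smooth homotopy $H(x,t)$ that equals $e_3$ for $x$ outside a compact set. Take a smooth partition of unity $\chi_1,\dots,\chi_p$ on that set, with supports of small diameter. For large $N$, consecutive members of the chain
\[
 H\big(x,(k+\chi_1(x)+\dots+\chi_i(x))/N\big),\qquad0\le k<N,\quad0\le i\le p,
\]
are related as $n_0$ and $n_1$ above. Since $J(e_3)=0$, the lemma holds for $n$.

A general $n\in\mc N_\infty$ represents a class in $\pi_d(S^2)$. In a ball of radius $r$ on which $n=e_3$, insert a rescaled smooth map of the opposite class. The new texture is homotopic to the constant, and its energy is $E_\rho(n)+O(r^{d-2})$. Let $r\to0$ and use lower semicontinuity and Lemma~\ref{lem:lower} again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ms Y$ be the set of pairs $(G,\rho)\in\ms X_0\times[\beta m^2,\beta]$ such that, for all real $h\in L^1$,
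\begin{equation}\label{eq:sandwich}
 \sup_{n\in\mc N_\infty}\Big(m\int h\cdot n-E_\rho(n)\Big)\le G(h)\le\sup_{n\in\mc N}\Big(m\int h\cdot n-E_\rho(n)\Big).
\end{equation}
Both suprema are finite and convex in $\rho>0$, hence continuous. So $\ms Y$ is compact. By \eqref{eq:G}, \eqref{eq:Phi} and lower semicontinuity of $E_\rho$, condition \eqref{eq:sandwich} is equivalent to
\begin{equation}\label{eq:final}
 J\ge E_\rho\ \text{ on }\mc N,\qquad J=E_\rho\ \text{ on }\mc N_\infty .
\end{equation}
If $G$ is local, Lemmas~\ref{lem:lower} and~\ref{lem:upper} give \eqref{eq:final} with $\rho=\rho_G$, and \eqref{eq:G} gives $\rho_G\ge\beta m^2$. So the projection $\ms X_1$ of $\ms Y$ to $\ms X_0$ is compact and contains every local $G$.

Consider the law of $G_{e^{-t}}=S_{e^t}G_1$ when $t$ is uniform in $(0,T)$. Every limit point of these laws as $T\to\infty$ is $S$-invariant and carried by $\ms X_0$. By Lemma~\ref{lem:scaling} it is carried by $\ms X_1$. Therefore
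\[
 \frac1T\int_0^T\operatorname{dist}(G_{e^{-t}},\ms X_1)\ud t\longrightarrow0 .
\]
It follows that $\operatorname{dist}(G_\veps,\ms X_1)\to0$ as $\veps\to0$ in a set $\Sigma$ of logarithmic density one. For each $\veps$ choose $(G_\veps',\rho_\veps)\in\ms Y$ with $G_\veps'$ nearest to $G_\veps$.

Now let $\veps\to0$ in $\Sigma$ with $\rho_\veps\to\rho$. Every subsequence has a further subsequence along which $G_\veps$ tends to some $G$ and the large deviation principle holds. Then $(G,\rho)\in\ms Y$. So the rate function is infinite outside $m\mc N$ and satisfies \eqref{eq:final}. This gives both bounds of the theorem along the further subsequence, and hence along the whole sequence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Asano} T.~Asano, \emph{Theorems on the partition functions of the Heisenberg ferromagnets}, J. Phys. Soc. Japan \textbf{29} (1970).

\bibitem{Atxitia} U.~Atxitia, D.~Hinzke, O.~Chubykalo-Fesenko et al., \emph{Multiscale modeling of magnetic materials: temperature dependence of the exchange stiffness}, Phys. Rev. B \textbf{82} (2010), 134440.

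\bibitem{Balaban} T.~Ba\l aban and M.~O'Carroll, \emph{Low temperature properties for correlation functions in classical $N$-vector spin models}, Comm. Math. Phys. \textbf{199} (1999).

\bibitem{BF} C.~Berg and G.~Forst, \emph{Potential theory on locally compact abelian groups}, Springer, 1975.

\bibitem{Bethuel} F.~Bethuel, \emph{A characterization of maps in $H^1(B^3,S^2)$ which can be approximated by smooth maps}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{7} (1990).

\bibitem{Brown} W.~F. Brown, \emph{Micromagnetics}, Interscience, 1963.

\bibitem{CC} M.~Campbell and L.~Chayes, \emph{The isotropic $O(3)$ model and the Wolff representation}, J. Phys. A \textbf{31} (1998).

\bibitem{DZ} A.~Dembo and O.~Zeitouni, \emph{Large deviations techniques and applications}, 2nd ed., Springer, 1998.

\bibitem{DGI} J.-D. Deuschel, G.~Giacomin and D.~Ioffe, \emph{Large deviations and concentration properties for $\nabla\varphi$ interface models}, Probab. Theory Related Fields \textbf{117} (2000).

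\bibitem{Dunlop76} F.~Dunlop, \emph{Correlation inequalities for multicomponent rotators}, Comm. Math. Phys. \textbf{49} (1976).

\bibitem{Dunlop79} F.~Dunlop, \emph{Analyticity of the pressure for Heisenberg and plane rotator models}, Comm. Math. Phys. \textbf{69} (1979).

\bibitem{ELu} W.~E and J.~Lu, \emph{Cauchy-Born rule and spin density wave for the spin-polarized Thomas-Fermi-Dirac-von Weizs\"acker model}, arXiv preprint, 2011.

\bibitem{FSS} J.~Fr\"ohlich, B.~Simon and T.~Spencer, \emph{Infrared bounds, phase transitions and continuous symmetry breaking}, Comm. Math. Phys. \textbf{50} (1976).

\bibitem{GM} C.~Garban and N.~de Montgolfier, \emph{Regularity theory for lattice based harmonic maps and low temperature Gibbs measures of the spin-$O(N)$ model}, arXiv:2610.16833.

\bibitem{Georgii} H.-O. Georgii, \emph{Gibbs measures and phase transitions}, de Gruyter, 1988.

\bibitem{Ginibre} J.~Ginibre, \emph{General formulation of Griffiths' inequalities}, Comm. Math. Phys. \textbf{16} (1970).

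\bibitem{Knese} G.~Knese, \emph{A Schwarz lemma on the polydisk}, Proc. Amer. Math. Soc. \textbf{135} (2007).

\bibitem{Lebowitz} J.~L. Lebowitz, \emph{Coexistence of phases in Ising ferromagnets}, J. Stat. Phys. \textbf{16} (1977).

\bibitem{Lieb} E.~H. Lieb, \emph{The classical limit of quantum spin systems}, Comm. Math. Phys. \textbf{31} (1973).

\bibitem{Ord} OpenAI, \emph{Spontaneous magnetization in the quantum Heisenberg ferromagnet}, preprint, 2026, github.com/openai/math.

\bibitem{Sph} OpenAI, \emph{The spherical magnetization law for the three-dimensional quantum Heisenberg ferromagnet}, preprint, 2026, github.com/openai/math.

\end{thebibliography}

\end{document}
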